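\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\def\dm{\text{DM}}
\def\BH{\text{BH}}
\def\rel{\text{rel}}
\def\Gc{\Gamma_{\text{cap}}}
\def\Gg{\Gamma_{\text{grow}}}
\def\rms{\text{rms}}
\DeclareMathOperator{\erf}{erf}

\title{Capture of Ultralight Dark Matter Around Black Holes\\ Survives Horizon Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quartic self-interaction $g$ can capture ultralight dark matter (DM) of mass $\mu$ into the hydrogen-like levels of a Schwarzschild black hole (BH). With only the $n\le2$ levels populated, growth requires slow absorption of the $1s$ or $2p$ level, and $2p$ grows only in two windows of the focusing parameter $\xi$. We treat the high shells analytically and remove both restrictions at large $\xi$. For $1\ll n\ll\xi$ the shell-averaged stimulated capture rate is $2\pi\kappa g^2\rho_\dm^2\langle1/v\rangle^2/\mu^3$, independent of $n$, with the sharp bounds $4/5\le\kappa\le1$ for every velocity distribution. With all linear transitions between levels included, a suitable shell grows at this full rate as $\xi\to\infty$, even if $1s$ absorption exceeds capture by a factor $\exp(\xi^p)$ with $p<2/3$. For a $10\,M_\odot$ BH in the Milky Way, our leading-order bound at $\xi=70$--$250$ relaxes the absorption limit on the DM relaxation time by about ten orders of magnitude or more. In the ergodic approximation we also show that nonlinear scattering cannot stop the growth before the density reaches that of a $1/r$ cusp.
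\end{abstract}

\tableofcontents

\section{Introduction}

A scalar of mass $\mu$ bound to a BH of mass $M$ has a hydrogen-like spectrum when $\alpha=GM\mu\ll1$. If the scalar is the DM, a quartic self-interaction can fill these levels from the galactic background: two waves scatter, one is left bound, and the other carries off the excess energy. Budker et al.~\cite{Budker} showed that this process is Bose stimulated, and that it builds a $1s$ halo exponentially fast at large values of the focusing parameter $\xi$. The time scale is the relaxation time $\tau_\rel$:
\begin{equation}
\xi=\frac{\alpha}{v_\dm},\qquad \Gamma_\rel=\frac1{\tau_\rel}=\frac{g^2\rho_\dm^2}{\mu^3v_\dm^2}.
\end{equation}
Here $\rho_\dm$ and $v_\dm$ are the density and typical speed of the background, and $|g|=1/8f_a^2$ for a decay constant $f_a$.

Around a BH, capture competes with absorption at the horizon. Bottaro, Firsov, Perez, Steuer and Telem~\cite{Bottaro} computed the evolution of the $1s$, $2s$ and $2p$ populations numerically. When $1s$ is absorbed too quickly, they find that a $2p$ halo can replace it and reach about $10^5$ times the background density. This requires
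\begin{equation}\label{eq:old}
\big(2<\xi<7\ \text{ or }\ \xi>57\big)\qquad\text{and}\qquad \Gamma_{2p\to\BH}=\frac{\mu\alpha^9}{6}\lesssim4.5\,\Gamma_\rel .
\end{equation}
In the gap $7<\xi<57$, scattering moves $2p$ particles into the short-lived $2s$ level. They suggested that higher levels might grow outside the region \eqref{eq:old}, and left this open. Ground-state capture has also been applied to primordial BHs and to bosenovae~\cite{Branco,Gomez}. Most recently, Xu~\cite{Xu} obtained the rates of any fixed level in the opposite limit $\xi\to0$, where a drifting Maxwellian damps the bound levels. We know of no treatment of the high levels at large $\xi$.

In this work we sum over the states of each shell, which makes the high levels tractable, and obtain three results.
\begin{enumerate}
\item The stimulated capture rate has a closed form, eq.~\eqref{eq:cap}. It is the same for all shells with $1\ll n\ll\xi$, and anisotropy of the background lowers it by at most $20\%$.
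\item Scattering and absorption cannot compensate this gain. The growth rate obeys the explicit bound \eqref{eq:main}, which tends to the full capture rate at large $\xi$, eq.~\eqref{eq:limit}. This replaces the conditions \eqref{eq:old}.
\item If the occupation depends only on energy, the nonlinear terms carry binding energy inward, and the density reaches that of a $1/r$ cusp in a time logarithmic in the depth, eq.~\eqref{eq:cusp}.
\end{enumerate}
The first two results use the kinetic theory of~\cite{Bottaro} at leading semiclassical order. The third needs the additional assumption just stated.

Several tools are borrowed. The collision kernel of an isotropic Bose gas, and the level-independent gain that it implies, are known from the theory of condensation and evaporative cooling~\cite{Semikoz,Luiten,Holland,Gardiner}. Xu~\cite{Xu} bounded the growth rate of a set of levels by its average net rate. The convexity argument adapts the monotonicity formula for a homogeneous gas~\cite{EV}, and the cusp is a Bose-enhanced relative of the Bahcall--Wolf cusp~\cite{BW}.

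Section~\ref{sec:setup} describes the system, section~\ref{sec:dyn} derives the rates and the growth bound, and section~\ref{sec:impl} applies them. Longer calculations are in the appendices. We set $\hbar=c=1$.

\section{Qualitative description of high-shell halos}\label{sec:setup}

\subsection{The gravitational atom}

The nonrelativistic field obeys $(i\partial_t+\nabla^2/2\mu+\alpha/r)\psi=g|\psi|^2\psi$. Shell $n$ contains $n^2$ states. Its binding energy, the level spacing and the density of states are
\begin{equation}
x_n=\frac{\mu\alpha^2}{2n^2}=T\frac{\xi^2}{n^2},\qquad s_n=\frac{2x_n}{n},\qquad D(x_n)=\frac{n^2}{s_n}\propto x_n^{-5/2},\qquad T\equiv\frac{\mu v_\dm^2}{2}.
\end{equation}
As in~\cite{Bottaro}, we take $\alpha\le0.2$ and use the leading absorption rates~\cite{Detweiler,Baumann}
\begin{equation}\label{eq:abs}
\Gamma_{nl\to\BH}=b_l\,\mu\alpha^{4l+5}\frac{(n+l)!}{n^{2l+4}(n-l-1)!}\le\frac{b_l\,\mu\alpha^{4l+5}}{n^3},\qquad
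b_l=2^{4l+4}\left[\frac{(l!)^2}{(2l)!\,(2l+1)!}\right]^2\le16 .
\end{equation}
Only the first few values of $l$ are absorbed appreciably.

The background has occupation $f(E,\hat k)$ at energy $E>0$ and incoming direction $\hat k$. We take $f$ bounded and rapidly decreasing in $E$. Our benchmark is the drifting Maxwellian of~\cite{Budker,Bottaro},
\begin{equation}\label{eq:bench}
f=f_0\,e^{-(\mathbf k/\mu v_\dm-\hat z)^2},\qquad \langle1/v\rangle=\frac{\erf(1)}{v_\dm}.
\end{equation}
The rates will be expressed through
\begin{equation}
F(\hat k)=\int_0^\infty dE\,f,\qquad F_0=\int\frac{d\Omega}{4\pi}F=\frac{2\pi^2\rho_\dm}{\mu^3}\Big\langle\frac1v\Big\rangle,\qquad
A(\Delta)=\int_0^\infty dE\,f_\rms(E)f_\rms(E+|\Delta|),
\end{equation}
where $f_\rms(E)$ is the root mean square of $f$ over directions.

\subsection{DM capture and leakage}

A high shell gains particles by stimulated capture and loses them in two main ways. The background can move them to other shells or unbind them, which is exponentially rare if $s_n\gg T$. It can also scatter them within the shell into the absorbed states $l<l_0$. That scattering is fast, but it must hit a fraction $l_0^2/n^2$ of the shell, so the loss rate is of order $\Gamma_\rel\,l_0^2\xi^2/n^5$. Both losses are small for
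\begin{equation}
(l_0\xi)^{2/5}\ll n\ll\xi^{2/3},
\end{equation}
and this range is nonempty at large $\xi$. What remains is to show that the gain does not decrease with $n$, and to bound the losses.

\section{Dynamics}\label{sec:dyn}

We keep the approximations of~\cite{Bottaro}. The background is steady and has random phases, and rates are computed at order $g^2$. Levels with different $l$ are resolved, and transitions that rely on the width of a level are dropped. The occupations then follow the four-wave kinetic equation
\begin{equation}\label{eq:kin}
\dot N_1=4\pi g^2\sum_{2,3,4}|M_{1234}|^2\,\delta(E_1+E_2-E_3-E_4)\big[N_3N_4(N_1+N_2)-N_1N_2(N_3+N_4)\big]-\Gamma_{1\to\BH}N_1 ,
\end{equation}
with $M_{1234}=\int d^3r\,\psi_1^*\psi_2^*\psi_3\psi_4$. The sums include $\int d^3k/(2\pi)^3$ over unbound states, for which $N=f$. To first order in the bound occupations,
\begin{equation}\label{eq:lin}
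\dot N_a=S_a+(G_a-I_a-\Gamma_{a\to\BH})N_a+\sum_bW_{ab}(N_b-N_a).
\end{equation}
Here $a,b$ run over all $nlm$, and $S_a\ge0$ is the unstimulated source. For an axisymmetric background no coherence between different $m$ is generated. The rates of stimulated capture, stripping and scattering are
\begin{equation}\label{eq:rates}
\begin{gathered}
G_a=4\pi g^2\sum_{kqp}f_kf_q|M_{apkq}|^2\delta,\qquad I_a=8\pi g^2\sum_{kqp}f_kf_q|M_{akpq}|^2\delta,\\
W_{ab}=W_{ba}=8\pi g^2\sum_{kq}f_kf_q|M_{akbq}|^2\delta,
\end{gathered}
\end{equation}
where $k,q,p$ are unbound and $\delta$ imposes energy conservation.

\subsection{Capture into a shell $(\Gc)$}\label{sec:cap}

Consider first an isotropic background. Appendix~\ref{app:kernel} shows that, for $n\gg1$, every state $a$ of shell $n$ has
\begin{equation}\label{eq:iso}
G_a=CF_0^2,\qquad I_a=2C\int_{x_n}^\infty d\Delta\,A(\Delta),\qquad \sum_{b\in n}W_{ab}\le2Cs_nA(0),\qquad C\equiv\frac{g^2\mu^3}{2\pi^3},
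\end{equation}
and that two different shells are coupled by
\begin{equation}\label{eq:shells}
\sum_{a\in n,\;b\in n'}W_{ab}=2C\,s_ns_{n'}\,D\big(\max(x_n,x_{n'})\big)\,A(x_n-x_{n'}).
\end{equation}
The gain does not depend on the level for a simple reason. The local relaxation rate scales as $\rho^2/v^2$, and gravitational focusing increases $\rho$ and $v$ by the same factor.

A moving BH sees an anisotropic background, which is distorted further as it falls in. Appendix~\ref{app:aniso} treats this case for $1\ll n\ll\xi$ and gives
\begin{equation}\label{eq:cap}
\boxed{\;\Gc\equiv\frac1{n^2}\sum_{a\in n}G_a=\kappa\,\Gamma_0,\qquad \Gamma_0=CF_0^2=\frac{2\pi g^2\rho_\dm^2}{\mu^3}\Big\langle\frac1v\Big\rangle^2,\qquad \frac45\le\kappa\le1.\;}
\end{equation}
Explicitly,
\begin{equation}\label{eq:kappa}
\kappa=\sum_{L\ge0}c_Lh_L=1-\frac{3}{20}h_1-\frac1{40}h_2-\dots,\qquad
h_L=\int\frac{d\Omega\,d\Omega'}{(4\pi F_0)^2}F(\hat k)F(\hat k')P_L(\hat k\cdot\hat k').
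\end{equation}
The addition theorem and $F\ge0$ give $0\le h_L\le1$. We prove in the appendix that $c_L<0$ for $L\ge1$ and that $\sum_Lc_L=4/5$, which yields the bounds on $\kappa$. Isotropic backgrounds attain the upper bound, and narrow beams approach the lower one. For the benchmark,
\begin{equation}
\Gamma_0=2\pi\erf^2(1)\,\Gamma_\rel=4.46\,\Gamma_\rel,\qquad\kappa=0.953,\qquad\Gc=4.25\,\Gamma_\rel .
\end{equation}

Published numerical results test these formulas at the lowest $n$, where they should be least accurate. Ref.~\cite{Bottaro} finds the large-$\xi$ rates $4.6\,\Gamma_\rel$ for $1s$ and $4.5\,\Gamma_\rel$ for $2p$, both within $10\%$ of $\Gc$. Ref.~\cite{Xu} finds $G_{1s}-I_{1s}=0.534\,\Gamma_\rel$ for the angular average of \eqref{eq:bench} at $\xi=3/2\pi$ in our convention. In that case $x_1=0.228\,T$ and $TA/F_0^2\simeq0.273-0.121\,\Delta/T$, so eq.~\eqref{eq:iso} gives $G-I=2C\int_0^{x_1}A\,d\Delta=0.53\,\Gamma_\rel$.

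\subsection{Scattering and stripping $(W,\,I)$}\label{sec:loss}

For the losses we need only upper bounds. Sum any rate in \eqref{eq:rates} over complete multiplets. By rotational invariance, its angular part has the form $\int d\Omega\,d\Omega'\,K(\hat k\cdot\hat k')f(E,\hat k)f(E',\hat k')$ with $K\ge0$. By the Cauchy--Schwarz inequality this is at most $f_\rms(E)f_\rms(E')\int d\Omega\,d\Omega'\,K$. The summed rate is therefore bounded by its value in the isotropic background $f_\rms$, to which eqs.~\eqref{eq:iso} and \eqref{eq:shells} apply.

From here on energies are in units of $T$. For the benchmark, Appendix~\ref{app:bench} gives
\begin{equation}\label{eq:A}
A(0)\le0.54\,F_0^2,\qquad A(\Delta)\le0.7\,F_0^2\,e^{-|\Delta|/2}.
\end{equation}
The gain in the background $f_\rms$ is $C\int_{-\infty}^\infty A\,d\Delta\le2.8\,\Gamma_0$. The $l_0^2$ states of shell $n$ with $l<l_0$ thus satisfy
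\begin{equation}\label{eq:low}
\sum_{a:\,l<l_0}G_a\le2.8\,l_0^2\,\Gamma_0,\qquad \sum_{a:\,l<l_0}\ \sum_{b\in n}W_{ab}\le1.08\,l_0^2s_n\Gamma_0 .
\end{equation}

Next we bound the loss from the whole shell to all other shells and to the continuum. Let $\Delta_+=x_n-x_{n+1}$ and $\Delta_-=x_{n-1}-x_n$. For $n'>n$ the right side of \eqref{eq:shells} is $2Cn^2s_{n'}A$. Since $s_{n'}\le x_{n'-1}-x_{n'}$, the shells $n'\ge n+2$ and stripping together are bounded by the integral of the envelope \eqref{eq:A} over $\Delta>\Delta_+$. For $n'<n$ the right side is $2Cn'^2s_nA$, and successive gaps are at least $\Delta_-$, which gives a geometric series. Hence
\begin{equation}\label{eq:leak}
\sum_{a\in n}\Big(I_a+\sum_{b\notin n}W_{ab}\Big)\le n^2\Lambda_n\Gamma_0,\qquad
\Lambda_n=1.4\left[(s_{n+1}+2)\,e^{-\Delta_+/2}+\frac{s_n}{e^{\Delta_-/2}-1}\right].
\end{equation}

\subsection{Net growth $(\Gg)$}

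Let $B$ be the set of $n^2-l_0^2$ states of shell $n$ with $l\ge l_0$. Define $\Gg=|B|^{-1}\sum_{a\in B}\dot N_a/N_a$, the growth rate of their geometric mean occupation. The geometric mean is a lower bound on the arithmetic mean, so $\Gg$ also bounds the growth of the particle number.

Insert eq.~\eqref{eq:lin}. The source and the inflow from outside $B$ are nonnegative. Each pair of states inside $B$ contributes $W_{ab}(N_a/N_b+N_b/N_a-2)\ge0$. Whatever the other occupations are,
\begin{equation}
|B|\,\Gg\ge\sum_{a\in B}\Big(G_a-I_a-\Gamma_{a\to\BH}-\sum_{b\notin B}W_{ab}\Big).
\end{equation}
This step is exact and involves no truncation of the spectrum. With eqs.~\eqref{eq:cap}, \eqref{eq:low} and \eqref{eq:leak} it becomes, at leading semiclassical order,
\begin{equation}\label{eq:main}
\boxed{\;\Gg\ge\frac{n^2(\kappa-\Lambda_n)-l_0^2\,(2.8+1.08\,s_n)}{n^2-l_0^2}\;\Gamma_0-\overline\Gamma_\BH,\qquad s_n=\frac{2\xi^2}{n^3}.\;}
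\end{equation}
Here $\overline\Gamma_\BH$ is the average of \eqref{eq:abs} over $B$. The widths of the states with $l<l_0$ do not appear, so they may be arbitrarily large.

We are free to choose $n$ and $l_0$. Fix $0<p<2/3$, and take $n=\lfloor(\xi^2/2\ln\xi)^{1/3}\rfloor$ and $l_0=\lceil\xi^p\rceil$. As $\xi\to\infty$ we have $1\ll n\ll\xi$, so the semiclassical corrections vanish. Also $s_n$ and $\Delta_\pm$ equal $4\ln\xi+o(1)$, so that
\begin{equation}
\Lambda_n=O(\xi^{-2}\ln\xi),\qquad\frac{l_0^2s_n}{n^2}=O\big(\xi^{2p-4/3}\ln^{5/3}\xi\big),\qquad
\overline\Gamma_\BH\le\frac{\alpha^{4l_0}}{n^3}\,\Gamma_{1s\to\BH}.
\end{equation}
Since $\alpha^4<1/e$, we obtain our main result:
\begin{equation}\label{eq:limit}
\boxed{\;\Gg\ge\big(1-o(1)\big)\,\Gc\quad\text{as }\xi\to\infty,\qquad\text{uniformly for }\ \Gamma_{1s\to\BH}\le e^{\xi^p}\,\Gamma_\rel .\;}
\end{equation}
For comparison, eq.~\eqref{eq:old} allows only $\Gamma_{1s\to\BH}\lesssim430\,\alpha^{-4}\Gamma_\rel$. The derivation applies to any axisymmetric background with an exponential bound like \eqref{eq:A}, after rescaling $n$ by a constant.

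\subsection{Nonlinear transport}\label{sec:nl}

Equation~\eqref{eq:lin} fails once the bound gas is as dense as the focused background. Shallow levels, $n\gtrsim\xi$, reach occupations comparable to $f$ in a time of order $\tau_\rel$, so we must ask whether nonlinear terms halt the growth.

Here we add the ergodic approximation, in which the bound occupation $f(x,t)$ depends only on the binding energy $x$. This closure is standard for stellar cusps and trapped gases~\cite{BW,Luiten,Holland}, but no small parameter controls it. We take $\xi\to\infty$ at fixed $x$. The shells then merge into a continuum, and the absorbed fraction $l_0^2/n^2$ of the states vanishes.

For an isotropic background, extend $f$ to $x<0$ by the fixed background at $E=-x$. Equations~\eqref{eq:kin} and \eqref{eq:kernel2} give, for any $\varphi$ that vanishes at $x\le0$,
\begin{equation}\label{eq:weak}
\frac{d}{dt}\int dx\,D\varphi f=C\int dx_1dx_2dx_3\,f_1f_2f_3\,D(x_{\max})\,\big[\varphi_3+\varphi_4-\varphi_1-\varphi_2\big],
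\end{equation}
where $x_4=x_1+x_2-x_3$ and $x_{\max}=\max_ix_i$. Collisions among four bound states require a resonance of the discrete spectrum. We give them a constant weight $\eta\in[0,1]$, where $\eta=0$ for well-resolved levels. Our bound does not depend on $\eta$.

Appendix~\ref{app:cusp} shows that the right side of \eqref{eq:weak} is nonnegative for every convex $\varphi$, separately at each order in the bound occupation. Nonlinear scattering therefore cannot undo the accumulation of binding energy. It can only pass that energy to deeper levels, and this requires a high density.

To state the consequence, fix a depth $X>1$. Impose the kinetic equation only for $x<X$, and let $f\ge0$ be arbitrary at $x>X$, which allows for any inner sink. For a Maxwellian at rest, $f\propto e^{-E/T}$, every nonnegative solution reaches
\begin{equation}\label{eq:cusp}
\rho(r)\ge0.08\,\rho_\dm\frac{r_T}{r}\quad\text{at some }r\le\frac{r_T}{2X}\ \text{ and some }\ t\le\frac38\,\tau_\rel\ln\big(1+9\sqrt X\big),
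\end{equation}
where $r_T=2GM/v_\dm^2$. The same holds for the drifting benchmark at large $X$, with different constants. Focusing alone gives only $\rho\sim\rho_\dm(r_T/r)^{1/2}$.

\section{Implications}\label{sec:impl}

\subsection{Parameter space for Schwarzschild BHs}

Table~\ref{tab} evaluates eq.~\eqref{eq:main} for the BH studied in~\cite{Bottaro}, with $M=10\,M_\odot$ and $v_\dm=240$ km/s. We write the bound as $\Gg\ge\gamma\,\Gamma_\rel-\overline\Gamma_\BH$, so the shell grows whenever $\tau_\rel<\gamma/\overline\Gamma_\BH$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\xi$ & $(n,l_0)$ & $\Lambda_n$ & $\gamma$ & $\overline\Gamma_\BH$ [Gyr$^{-1}$] & shell $n$ grows for & $2p$ needs \\
\hline\hline
30 & $(6,1)$ & 0.416 & 0.9 & $29$ & $\tau_\rel<3\cdot10^{7}$ yr & no growth\\
50 & $(7,1)$ & 0.044 & 2.4 & $2.2\cdot10^{3}$ & $\tau_\rel<10^{6}$ yr & no growth\\
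70 & $(10,2)$ & 0.231 & 0.8 & $8\cdot10^{-4}$ & $\tau_\rel<10^{12}$ yr & $\tau_\rel<140$ yr\\
100 & $(12,2)$ & 0.113 & 1.9 & $4.6\cdot10^{-2}$ & $\tau_\rel<4\cdot10^{10}$ yr & $\tau_\rel<4$ yr\\
150 & $(16,3)$ & 0.140 & 1.3 & $8\cdot10^{-7}$ & $\tau_\rel<10^{15}$ yr & $\tau_\rel<0.07$ yr\\
250 & $(22,3)$ & 0.101 & 2.5 & $1.5\cdot10^{-3}$ & $\tau_\rel<10^{12}$ yr & $\tau_\rel<4\cdot10^{-4}$ yr\\
\hline
\end{tabular}
\caption{The leading-order bound \eqref{eq:main}, with $\gamma$ rounded down and $\overline\Gamma_\BH$ taken from the upper bound in \eqref{eq:abs}. The last column is eq.~\eqref{eq:old}.}
\label{tab}
\end{table}

\paragraph{Beyond the $2p$ absorption limit}\mbox{}\\
In the last four rows the absorption limit on $\tau_\rel$ moves by about ten orders of magnitude or more, to beyond the age of the Universe. Growth is then limited by the available time. Since $\tau_\rel\propto f_a^4$, the value $\tau_\rel=10^{10}$ yr corresponds to decay constants about $90$ to $2000$ times larger than the $2p$ halo allows. Ref.~\cite{Bottaro} neglects the $n\ge3$ populations because they decay into a populated lower level. Those decays are stimulated, so they cannot prevent the onset of growth where no $1s$ or $2p$ halo exists.

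\paragraph{The gap $7<\xi<57$}\mbox{}\\
The first two rows show growth inside the gap. The $2p$ halo needs fine structure to block $2p\to2s$ scattering, whereas a high shell grows even when such scattering is unblocked. These two rows have the smallest $n$ and $l_0$, and so are the most sensitive to semiclassical corrections and to the neglected width-assisted transitions. We do not settle the lower part of the gap, $\xi\lesssim30$.

\subsection{Density profile}

Equation~\eqref{eq:cusp} is a lower bound at some radius, and it does not fix the profile. A candidate profile can be found exactly for $\eta=0$. Deep inside a cusp the background is negligible. The remaining process takes two bound particles to one deeper particle and one escaping particle, as in superradiant clouds~\cite{Baryakhtar,Foster}. Equation~\eqref{eq:weak} becomes
\begin{equation}
\partial_tf(x)=Cf(x)\left[\int_{a+b<x}da\,db\,f(a)f(b)-2\int_{c>x+b}db\,dc\,\Big(\frac xc\Big)^{5/2}f(b)f(c)\right],
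\end{equation}
with $a,b,c>0$. For $f=x^{-\nu}$ the two terms are $x^{2-2\nu}$ times $\Gamma(1-\nu)^2/\Gamma(3-2\nu)$ and $2\Gamma(1-\nu)\Gamma(\frac12+2\nu)/\Gamma(\frac52+\nu)$. They balance when
\begin{equation}
\frac{\Gamma(1-\nu)\,\Gamma(\frac52+\nu)}{2\,\Gamma(3-2\nu)\,\Gamma(\frac12+2\nu)}=1 .
\end{equation}
The left side is $1/2$ at $\nu=1/6$, $1.057$ at $\nu=1/3$ and $2$ at $\nu=1/2$. There is a root at $\nu\simeq0.32$, which gives $\rho\propto r^{\nu-3/2}\simeq r^{-1.18}$. We have not shown that this stationary solution is stable.

\section{Summary and outlook}

We obtained the stimulated capture rate of the high shells in closed form for an arbitrary velocity distribution. We then bounded every linear loss channel of the kinetic equation, and found that the losses from a suitable shell are negligible at large $\xi$. The absorption limit in eq.~\eqref{eq:old} is thus a property of the $2p$ level, and halo growth continues far beyond it. In the ergodic approximation the growth proceeds at least to the density of a $1/r$ cusp.

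The limit \eqref{eq:limit} is asymptotic. The entries of table~\ref{tab} are leading-order values, and we have no rigorous estimate of their errors at finite $n$. We have also not determined the final central density. The continuum limit behind eq.~\eqref{eq:cusp} needs $X\ll(\xi/2)^{2/3}$, which is a short range at Milky Way velocities, so we do not claim that the density there exceeds the $10^5\rho_\dm$ of the $2p$ halo. Deciding this requires the nonlinear evolution of the discrete low shells, with their dependence on $l$ retained.

\appendix

\section{Sums over shells}\label{app:kernel}

Define $\Pi(\mathbf r,\mathbf r')=s_n^{-1}\sum_{lm}\psi_{nlm}(\mathbf r)\psi^*_{nlm}(\mathbf r')$ for a shell, and $\Pi=\langle\mathbf r|\delta(E-H)|\mathbf r'\rangle$ for the continuum. The closed form of the Coulomb Green's function gives the exact identity~\cite{Hostler,Chibisov}
\begin{equation}
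\Pi=\frac{u(r_+)u'(r_-)-u'(r_+)u(r_-)}{4\pi R},\qquad R=|\mathbf r-\mathbf r'|,\qquad r_\pm=\frac{r+r'\pm R}2,
\end{equation}
where $u$ is the reduced $s$-wave radial function, normalized per unit energy. Its WKB form is $u=\sqrt{2\mu/\pi p}\,\sin(\int p\,dr+\text{const})$, with $p^2=2\mu(E+\alpha/r)$. For $R\ll r$ this gives
\begin{equation}\label{eq:local}
\Pi\simeq\frac{\mu\sin pR}{2\pi^2R}.
\end{equation}
A single shell therefore acts locally as an isotropic gas of momentum $p(r)$. No average over neighboring shells is needed, which is why we may use the result when $s_n\gg T$.

Sum $|M_{1234}|^2$ over the states of legs $2,3,4$ at fixed energies, per unit energy of each. The result is $\mathcal K_1=\int d^3r\,d^3r'\,\psi_1^*(\mathbf r)\psi_1(\mathbf r')\,\Pi_2\Pi_3\Pi_4$. For $pr\sim n\gg1$ it is dominated by $R\sim1/p$. Terms from $R\sim r$ either oscillate rapidly or are smaller by $1/pr$. Averaged over the direction of $\mathbf r-\mathbf r'$, the factor $\psi_1^*\psi_1$ becomes $|\psi_1|^2\sin(p_1R)/p_1R$. For $p_1^2+p_2^2=p_3^2+p_4^2$ one has~\cite{Semikoz,EV}
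\[
\int_0^\infty\frac{dR}{R^2}\prod_{i=1}^4\sin p_iR=\frac\pi4\,p_{\min},
\]
and hence
\begin{equation}\label{eq:kernel}
4\pi g^2\mathcal K_1=C\int d^3r\,|\psi_1|^2\,\frac{p_{\min}}{p_1}.
\end{equation}
Here $p_{\min}$ is the momentum of the deepest leg, set to zero outside its classically allowed region. Summing also over the shell of leg 1, and using $\int d^3r\,\mu p/2\pi^2=D(x)$, gives
\begin{equation}\label{eq:kernel2}
4\pi g^2\sum_{1\in n}\mathcal K_1=C\,s_n\,D(x_{\max}).
\end{equation}

When leg 1 is the deepest, eq.~\eqref{eq:kernel} equals $C$. Capture is allowed for all background energies, so $G_a=CF_0^2$. Stripping needs $E_k-E_q>x_n$, which gives $I_a$. Scattering within a shell gives $2Cs_nA(0)$. Fine structure replaces $A(0)$ by $A(\Delta)\le A(0)$, so it can only lower this rate. This establishes eq.~\eqref{eq:iso}, and eq.~\eqref{eq:kernel2} gives eq.~\eqref{eq:shells}.

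\section{Capture from an anisotropic background}\label{app:aniso}

\subsection{Reduction to a random rotation}

In the semiclassical limit $f$ is constant along orbits, and eq.~\eqref{eq:local} gives
\begin{equation}
\Gc=\frac{4\pi g^2}{D(x_n)}\int\frac{d^3r\,d^3p\,d^3q\,d^3q'}{(2\pi)^9}\,\delta\Big(\frac{p^2}{2\mu}-\frac\alpha r+x_n\Big)f(\mathbf r,\mathbf q)f(\mathbf r,\mathbf q')\,\mu\,\delta\big((\mathbf p-\mathbf q)\cdot(\mathbf p-\mathbf q')\big).
\end{equation}
For $n\ll\xi$ the background orbits are parabolic inside the shell, so $q=q'=\sqrt{2\mu\alpha/r}$. On a parabola the Runge--Lenz vector is $\mu\alpha[\hat r-2(\hat q\cdot\hat r)\hat q]$. Its conservation fixes the incoming direction,
\begin{equation}\label{eq:reflect}
\hat k=\hat r-2(\hat q\cdot\hat r)\,\hat q,
\end{equation}
and $\int d^3q\,f$ becomes $\mu q\int d\Omega_q\,F(\hat k)$.

Let $\theta$ be the angle between $\mathbf q$ and $\mathbf q'$. The $\mathbf p$ integral equals $\pi\mu^2/(q\cos\frac\theta2)$ if $|p^2+q^2\cos\theta|<2pq\cos\frac\theta2$, and it vanishes otherwise. Since $p^2/q^2=1-rx_n/\alpha<1$, the condition is $p^2/q^2>1-\sin\theta$, or $r<(\alpha/x_n)\sin\theta$. The radial integrand is proportional to $r^2q\propto r^{3/2}$. Fixing the normalization by the isotropic result, we get
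\begin{equation}
\Gc=C\,\big\langle F(\hat k)F(\hat k')\big\rangle .
\end{equation}
In this average $\hat r$ and the orientation of the pair $(\hat q,\hat q')$ are independent and uniform, and $\theta$ has weight $\sin^{7/2}\theta\,d\theta/\cos\frac\theta2$.

Equation~\eqref{eq:reflect} is a reflection. Hence $\hat k'$ is obtained from $\hat k$ by two reflections, that is, by a rotation through $2\theta$ about $\hat q\times\hat q'$. The axis is uniform and independent of $\hat k$. By Schur's lemma, the rotation averaged over its axis multiplies harmonics of degree $L$ by $\sin[(2L+1)\theta]/[(2L+1)\sin\theta]$. The degree-$L$ part of $F$ has mean square $(2L+1)h_LF_0^2$. This gives eq.~\eqref{eq:kappa}, with
\begin{equation}
c_L=\left\langle\frac{\sin(2L+1)\theta}{\sin\theta}\right\rangle .
\end{equation}

\subsection{The coefficients $c_L$}

Combine $\theta$ with $\pi-\theta$ and put $z=\sin\theta$. The weight on $0<\theta<\pi/2$ becomes
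\begin{equation}
z^{5/2}\sqrt{1+z}\,d\theta=z^{5/2}(1-z)^{-1/2}dz .
\end{equation}
This beta distribution has $\langle z^2\rangle=63/80$, $\langle z^4\rangle=429/640$ and $\langle z^{-2}\rangle=8/5$. Thus $c_1=\langle3-4z^2\rangle=-3/20$ and $c_2=\langle5-20z^2+16z^4\rangle=-1/40$. By the Riemann--Lebesgue lemma,
\begin{equation}
\sum_{L<N}c_L=\left\langle\frac{\sin^2N\theta}{z^2}\right\rangle\longrightarrow\frac12\langle z^{-2}\rangle=\frac45 .
\end{equation}

To find the signs, note that $c_L$ is a positive multiple of $\int_0^{\pi/2}d\theta\,\sin[(2L+1)\theta]\,z\,Y(z^2)$, where $Y(w)=(w+\sqrt w)^{1/2}$. The function $Y$ is analytic off the negative axis, vanishes at $0$ and grows as $|w|^{1/2}$. It therefore obeys the dispersion relation
\begin{equation}
Y(w)=\frac1\pi\int_0^\infty dt\,\sigma(t)\Big(\frac1t-\frac1{w+t}\Big),\qquad\sigma(t)=\operatorname{Im}\big(-t+i\sqrt t\big)^{1/2}>0 .
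\end{equation}
For $L\ge1$ the $1/t$ term drops out, because $\sin\theta$ is orthogonal to $\sin(2L+1)\theta$. With $t=\sinh^2\beta$, the other term involves
\begin{equation}
\frac{\sin\theta}{\sin^2\theta+\sinh^2\beta}=\frac2{\cosh\beta}\sum_{L\ge0}e^{-(2L+1)\beta}\sin(2L+1)\theta .
\end{equation}
All these coefficients are positive and the term enters with a minus sign. Hence $c_L<0$ for $L\ge1$.

\section{Constants for the drifting Maxwellian}\label{app:bench}

Measure $k$ in units of $\mu v_\dm$, so that $E=k^2$. By axial symmetry $h_L=m_L^2$, where $m_L=\langle P_L(\hat k\cdot\hat z)/k\rangle/\langle1/k\rangle$. Write $k^{-L-1}=\int_0^\infty dt\,t^{(L-1)/2}e^{-tk^2}/\Gamma(\frac{L+1}2)$. The Gaussian average of the harmonic polynomial $k^LP_L$ is its value at the center of the Gaussian. With $w=t/(1+t)$ this gives
\begin{equation}
m_L=\frac{1}{\erf(1)\,\Gamma(\frac{L+1}2)}\int_0^1dw\,w^{(L-1)/2}(1-w)^{L/2}e^{-w}.
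\end{equation}
Thus $m_1=0.548$ and $m_2=0.239$. Since $\sqrt{w(1-w)}\le1/2$, we also have $m_L\le m_2/2$ for $L\ge3$. Together with $\sum_{L\ge3}|c_L|=1/40$, this gives $0.953<\kappa<0.954$.

For the losses, direct integration gives
\begin{equation}
f_\rms^2=f_0^2\,e^{-2-2k^2}\frac{\sinh4k}{4k},\qquad F_0=\frac{\sqrt\pi}2\erf(1)\,f_0,\qquad A(0)=\sqrt{\frac\pi{32}}\erf(\sqrt2)\,f_0^2=0.536\,F_0^2 .
\end{equation}
For $k\le0.8$, the inequality $\sinh y\le ye^{y^2/6}$ gives $e^{k^2}f_\rms^2/f_0^2\le e^{-2+5k^2/3}<0.4$. For $k\ge0.8$ the same ratio is at most $e^{2-(k-2)^2}/8k$, whose maximum is $0.497$, at $k=1+1/\sqrt2$. Therefore $f_\rms^2\le f_0^2e^{-E}/2$. The Cauchy--Schwarz inequality then gives $A(\Delta)\le[A(0)f_0^2e^{-|\Delta|}/2]^{1/2}<0.7\,F_0^2e^{-|\Delta|/2}$, which is eq.~\eqref{eq:A}.

\section{Lower bound on the density}\label{app:cusp}

\subsection{Convex moments}

Choose units with $T=F_0=C=1$ and normalize $D=x^{-5/2}$. Time is then in units of $1/\Gamma_0$, which is $\tau_\rel/8$ for a Maxwellian at rest. Order the three integration variables in \eqref{eq:weak} as $a<b<c$, and sum over which of them is $x_3$. For $\eta=1$ the right side becomes $2\int_{a<b<c}f(a)f(b)f(c)\,H[\varphi]$, where
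\begin{equation}\label{eq:H}
H[\varphi]=D(d)\big[\varphi(a)+\varphi(d)-\varphi(b)-\varphi(c)\big]+D(c)\big[\varphi(a+c-b)+\varphi(a+b-c)-2\varphi(a)\big]
\end{equation}
and $d=b+c-a$. Terms with no bound leg are zero. Both brackets are nonnegative for convex $\varphi$. For $\eta=0$ only the triples with $a>0$ change. For these, $H=D(c)[\varphi(c)-\varphi(a)-\varphi(b)]$ if $c>a+b$, and $H=0$ otherwise. This is again nonnegative, because a convex $\varphi$ that vanishes at $x\le0$ is nondecreasing and superadditive on $x>0$. General $\eta$ follows by linearity.

Let $\varphi_y=(x-y)_+$. The two brackets are at most $\varphi_y(d)$ and $\varphi_y(c)$. Also $\max D\varphi_y=m\,y^{-3/2}$, with $m=\frac25(\frac35)^{3/2}=0.186$. For every $\eta$, therefore,
\begin{equation}\label{eq:Hb}
0\le H[\varphi_y]\le2m\,y^{-3/2}.
\end{equation}

\subsection{Maxwellian at rest}

Here $f=e^x$ for $x<0$. We keep two positive contributions to the growth of the moment with $\varphi=\varphi_1$. Triples of background waves create bound particles at the rate $e^{-x}/4$ per state, and so contribute
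\begin{equation}
P=\frac14\int_1^\infty dx\,x^{-5/2}(x-1)e^{-x}=\frac14\Big[\Gamma(-\tfrac12,1)-\Gamma(-\tfrac32,1)\Big]=0.0129 .
\end{equation}
For triples with $a<b<0$, the difference $\delta=b-a$ has density $e^{-\delta}$. At $c=1+u$ with $u\ge0$ they contribute $D(c)f(c)$ times
\begin{equation}
\int_0^\infty d\delta\,e^{-\delta}\Big[\frac{\delta}{(1+\delta/c)^{5/2}}+(u-\delta)_+\Big]\ge3^{-5/2}+u-1+e^{-u}\ge\frac u3 .
\end{equation}
The first step uses Jensen's inequality for the measure $\delta e^{-\delta}d\delta$, whose mean is 2. In the second step the difference of the two sides is smallest at $e^{-u}=2/3$, where it equals $0.0011$.

Now use the tent function $\chi=\varphi_1-2\varphi_{(1+X)/2}+\varphi_X$. It is supported in $[1,X]$ and satisfies $0\le\chi\le\min(\varphi_1,X/2)$. Define
\begin{equation}
\Psi=\int dx\,D\chi f,\qquad Q=\int_{-\infty}^\infty dx\,wf,\qquad w(x)=\begin{cases}1,&x\le X,\\(X/x)^{5/4},&x>X.\end{cases}
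\end{equation}
For $c\le X$, eq.~\eqref{eq:Hb} gives $H[\chi]\ge H[\varphi_1]-2.11\,X^{-3/2}$. For $c>X$ we keep only the negative terms of \eqref{eq:weak}, which vanish unless $a<X$. This gives
\[
H[\chi]\ge-2D(c)\,[\chi(a)+\chi(b)]\ge-2X^{-3/2}\,w(a)w(b)w(c).
\]
Integrating over ordered triples, we find
\begin{equation}
\dot\Psi\ge P+\frac13\Psi-0.71\,X^{-3/2}Q^3,\qquad\Psi\le mQ .
\end{equation}
Suppose that $Q\le\sqrt X/4$ throughout $[0,t]$. Then $\dot\Psi\ge0.0018+\Psi/3$, so $0.0054\,(e^{t/3}-1)\le\Psi\le0.0465\sqrt X$. This is impossible at $t=3\ln(1+9\sqrt X)$. Hence $Q$ exceeds $\sqrt X/4$ by that time.

It remains to convert $Q$ into a density. With $\mathcal F(y)=\int_{-\infty}^ydx\,f$ we have $Q=\frac54X^{5/4}\int_X^\infty dy\,y^{-9/4}\mathcal F(y)$. So $Q>\sqrt X/4$ implies $\mathcal F(y)>\frac3{20}\sqrt y$ for some $y\ge X$. At $r=r_T/2y$,
\begin{equation}
\frac{\rho(r)}{\rho_\dm}=\frac2{\sqrt\pi}\int_{-\infty}^{2y}dx\,f(x)\sqrt{2y-x}\ge\frac2{\sqrt\pi}\sqrt y\,\mathcal F(y)>0.08\,\frac{r_T}r ,
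\end{equation}
which is eq.~\eqref{eq:cusp}.

\subsection{Drifting Maxwellian}

The bound gas is isotropic by assumption. Terms with at most one background occupation therefore see only its angular average, and eqs.~\eqref{eq:H} and \eqref{eq:Hb} apply to them unchanged. Terms with three background occupations give a positive source. Terms with two contribute $Df$ times
\[
(G-I)\,\varphi(x)+\int d\Delta\,W(x,\Delta)\,[\varphi(x+\Delta)-\varphi(x)],
\]
where the jump rate obeys $W(x,\Delta)\le2CA(\Delta)$ by section~\ref{sec:loss}.

As $x\to\infty$, $G\to\Gc$ and $I\to0$. The jump rate tends to a positive limit $W_\infty(\Delta)$, because the map \eqref{eq:reflect} does not depend on the energy. This limit is even because $W_{ab}=W_{ba}$. For $\varphi=\varphi_{x_0}$ and $u=x-x_0\ge0$, dominated convergence shows that the expression above equals
\[
\Gc\,u+\int d\Delta\,W_\infty(\Delta)(\Delta-u)_++(1+u)\,o(1)
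\]
as $x_0\to\infty$, uniformly in $u$. For a large fixed $x_0$ it exceeds $\Gc u/2$, and for $x<x_0$ it is nonnegative.

The preceding argument now applies to a tent supported in $[x_0,X]$. Its negative terms are still bounded by a constant times $X^{-3/2}Q^3$, as one sees by replacing the background with its maximum over directions. Only the numerical constants in eq.~\eqref{eq:cusp} change.

\end{document}
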